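\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Int}{\operatorname{int}}
\newcommand\calB{\mathcal{B}}
\newcommand\calF{\mathcal{F}}
\newcommand\calK{\mathcal{K}}
\newcommand\calU{\mathcal{U}}
\newcommand\calV{\mathcal{V}}
\newcommand\calW{\mathcal{W}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}

\newtheorem{main}{Theorem}
\renewcommand\themain{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Every elementary sublattice reflects chainability and span zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be any elementary sublattice of the lattice of closed sets of a
continuum~$X$. We show that the Wallman space of~$L$ is chainable, has span
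zero, or is tree-like exactly when $X$ has that property.
Each of the three properties is in fact expressed by one first-order sentence
about the lattice of all closed sets.
\end{abstract}

\maketitle

\section*{Introduction}

Lelek proved in~\cite{L1} that chainable continua have span zero and asked
in~\cite{L2} about the converse, which Hoehn eventually
refuted~\cite{Hoehn}.
The search for a counterexample raised a problem of independent interest.
An elementary sublattice~$L$ of the lattice~$2^X$ of closed sets of a
continuum~$X$ determines a quotient~$wL$ of~$X$, which is metrizable if $L$ is
countable.
Hart and van der Steeg asked in \cite[Question~7.2]{HS} whether $wL$ always
inherits (non-)chainability and (non-)zero span from~$X$.

Barto\v{s}ov\'a, Hart, Hoehn and van der Steeg~\cite{BHHS}, building on
van der Steeg's thesis, showed that it does, for four kinds of span, when
$L=M\cap2^X$ for a countable elementary substructure~$M$ of a
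large~$H(\theta)$ with $X\in M$.
For arbitrary~$L$ it is known that chainability passes from $X$ to~$wL$,
see~\cite{Bankston}.
For the converse the evidence was discouraging: no first-order sentence about
lattice \emph{bases} expresses chainability \cite{HS,BBRR,Hart}, and this is
the reason given in \cite[Section~3.1]{BHHS} for the use of set theory.

We show that the set-theoretic hypothesis can be dropped.

\begin{main}\label{thm.A}
Let $X$ be a continuum and let $L$ be an elementary sublattice of~$2^X$, of any
cardinality. Then
\begin{enumerate}
\item $wL$ is chainable iff $X$ is chainable;
\item $wL$ has span zero iff $X$ has span zero, and likewise for semispan;
\item $wL$ is tree-like iff $X$ is tree-like.
\end{enumerate}
Surjective span zero and surjective semispan zero pass from $X$ to~$wL$, and
also from $wL$ to~$X$ when $X$ is indecomposable.
\end{main}

This answers the question of Hart and van der Steeg for chainability, span and
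semispan.
For the two surjective kinds we do not prove the passage from $wL$ to a
decomposable~$X$.
Our method also shows that the inexpressibility results just quoted do not
extend to full lattices.

\begin{main}\label{thm.B}
For each of the properties `chainable', `span zero' and `tree-like' there is a
first-order sentence of lattice theory that holds in~$2^X$, for $X$ compact
Hausdorff, iff $X$ is a continuum with that property.
\end{main}

There are two steps.
The first is that the lattice of an \emph{indecomposable} continuum can
quantify over finite disjoint families of closed sets of unspecified size;
this replaces the finite subsets that $H(\theta)$ supplied in~\cite{BHHS}.
The second is that a failure of one of our properties is caused either by two
or three badly placed subcontinua or by one indecomposable subcontinuum.
For metric continua such reductions are due to Fugate~\cite{Fugate},
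Cuervo and Duda \cite{CD,Duda}, and Cook~\cite{Cook};
we prove them without metrizability.

Section~\ref{sec.prelim} puts the properties into a common finitary form.
The two steps occupy Sections~\ref{sec.def} and~\ref{sec.red}.
They are combined in Section~\ref{sec.refl}, and Section~\ref{sec.rem} collects
some consequences.

\section{Preliminaries}\label{sec.prelim}

\subsection{Chainability and span}\label{sub.span}

A continuum is a non-empty compact connected Hausdorff space.
The \emph{graph} of a finite indexed family of sets has the indices as
vertices, two of them being adjacent when the corresponding sets meet.
A continuum is \emph{chainable} (\emph{tree-like}) if every open cover has a
finite open refinement whose graph is a path (a tree).
Both properties pass to subcontinua.

Consider the following \emph{projection conditions} on
$Z\subseteq X\times X$:
\[
\pi_1[Z]=\pi_2[Z],\qquad \pi_1[Z]\subseteq\pi_2[Z],\qquad
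\pi_1[Z]=\pi_2[Z]=X,\qquad \pi_2[Z]=X .
\]
The \emph{span}, \emph{semispan}, \emph{surjective span} or
\emph{surjective semispan} of~$X$, respectively, is zero if every continuum
that satisfies the condition meets the diagonal.
For chainable continua all four are zero~\cite{HS}.
Davis~\cite{Davis} proved that a metric continuum has span zero iff it has
semispan zero.
By the theorem of~\cite{BHHS} quoted above this holds for all continua, so
we identify these two properties.

\subsection{Facts about continua}

We use the following standard facts, none of which needs a metric.
\begin{enumerate}
\item[(C1)] In a compact Hausdorff space every component has a neighbourhood
base of clopen sets. If no continuum meets both of two closed sets then some
clopen set contains one and misses the other.
\item[(C2)] Every component of a proper closed subset of a continuum meets the
boundary of that subset. Every neighbourhood of a proper subcontinuum contains
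a strictly larger subcontinuum.
\item[(C3)] Proper subcontinua of an indecomposable continuum are nowhere
dense.
\item[(C4)] The non-empty closed sets, and also the subcontinua, form a compact
space in the Vietoris topology. Subcontinua $P\subseteq Q$ are the least and
greatest members of an \emph{order arc}, that is, a compact connected family of
continua that is linearly ordered by inclusion.
\item[(C5)] Finitely many closed sets can be \emph{swelled} to closed
neighbourhoods without changing their graph. The neighbourhoods can be taken
inside prescribed open neighbourhoods and from a prescribed lattice base.
\end{enumerate}
A \emph{lattice base} is a sublattice of~$2^X$ that contains $\emptyset$
and~$X$ and is a base for the closed sets.
One-point continua count as indecomposable.

\subsection{Certificates}

For a finite family~$\calF$ of closed subsets of a continuum~$X$ put
\[
D(\calF)=\bigcup\{F\times F':F,F'\in\calF,\ F\cap F'=\emptyset\}.
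\]
A closed subset of $X\times X$ that misses the diagonal is contained
in~$D(\calF)$ for every sufficiently fine finite closed cover~$\calF$.

Let $\langle C_j:j<n\rangle$ be a cover of~$X$ by non-empty closed sets.
We define when it is a \emph{certificate} for~$\calF$.
\begin{itemize}
\item For chainability (tree-likeness): every $C_j\times C_j$ misses $D(\calF)$
and the graph of the cover is a path (a tree).
\item For a kind of span zero: there is no non-empty $R\subseteq n\times n$
such that the rectangles $C_j\times C_k$ with $(j,k)\in R$ all meet~$D(\calF)$,
their graph is connected, and $R$ satisfies the projection condition with $n$
in place of~$X$.
\end{itemize}
Whether a cover is a certificate depends only on which pairs among the~$C_j$
and the members of~$\calF$ intersect.
If $D(\calF)\subseteq D(\calF')$ then a certificate for~$\calF'$ is one
for~$\calF$.

\begin{lemma}\label{lem.cert}
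Let $P$ be chainability, tree-likeness or a kind of span zero, and let $\calB$
be a lattice base for the continuum~$X$.
\begin{enumerate}
\item If $P$ is a kind of span zero then $\calF$ has a certificate iff no
continuum in~$D(\calF)$ satisfies the projection condition.
\item $X$ has $P$ iff every finite $\calF\subseteq\calB$ has a certificate with
members in~$\calB$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Z\subseteq D(\calF)$ be a continuum that satisfies the condition.
Given a cover, let $R=\{(j,k):(C_j\times C_k)\cap Z\neq\emptyset\}$.
The graph of these rectangles is connected, and
$\pi_i[R]=\{j:C_j\cap\pi_i[Z]\neq\emptyset\}$.
So the cover is not a certificate.

Suppose conversely that there is no certificate.
For every open cover~$\calV$ choose a finite refinement by non-empty closed
sets and a set~$R$ as in the definition, and let $Z_\calV$ be the union of the
corresponding rectangles.
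Let $Z$ be a Vietoris cluster point of this net.
Each $Z_\calV$ satisfies the projection condition, hence so does~$Z$.
The rectangles become arbitrarily small, meet~$D(\calF)$ and have connected
graphs. Therefore $Z$ is a continuum contained in~$D(\calF)$.

(2) By (C5) both families and certificates can be swelled into~$\calB$, so we
may assume $\calB=2^X$.
For span the statement now follows from~(1).

Let $X$ be chainable (tree-like).
The open sets~$U$ with $(U\times U)\cap D(\calF)=\emptyset$ cover~$X$.
Take an open refinement whose graph is a path (tree), shrink it to a closed
cover and discard the empty sets.
The new graph is a connected subgraph of the old one, so we have a certificate.
Conversely, given an open cover~$\calU$, take an open star-refinement~$\calV$
and an~$\calF$ with
$D(\calF)\supseteq(X\times X)\setminus\bigcup_{V\in\calV}V\times V$.
A certificate for~$\calF$ refines~$\calU$ and can be swelled to an open
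refinement with the same graph.
\end{proof}

\subsection{Wallman representation and elementarity}

Let $X$ be a continuum and $L$ an elementary sublattice of~$2^X$.
The points of~$wL$ are the ultrafilters on~$L$, and we write
$\bar a=\{u\in wL:a\in u\}$.
As $L$ is normal and disjunctive, $wL$ is compact Hausdorff and
$a\mapsto\bar a$ is an isomorphism of~$L$ onto a lattice base for~$wL$.
Clopen subsets of~$\bar a$ belong to this base.
So, by elementarity, $\bar a$ is connected iff $a$ is.

\begin{lemma}\label{lem.transfer}
Let $P$ be as in Lemma~\ref{lem.cert} and let $Y\in L$ be a continuum.
Then $\bar Y$ has~$P$ iff every finite family $\calF\subseteq L\cap2^Y$ has a
certificate in the continuum~$Y$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.cert}, $\bar Y$ has~$P$ iff every such~$\calF$ has a
certificate with members in $L\cap2^Y$.
For each~$n$ the existence of a certificate of length~$n$ is a first-order
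statement about $Y$ and the members of~$\calF$.
Hence there is one in~$L$ iff there is one in~$2^X$.
\end{proof}

Thus $P$ passes from $X$ to~$wL$.
For the converse we must find a family without a certificate
\emph{inside~$L$}.

\section{Definability}\label{sec.def}

In this section $X$ is a non-degenerate indecomposable continuum.
The formulas that we construct do not depend on~$X$.

Points are the atoms of~$2^X$ and open sets are complements of its elements.
So first-order formulas can quantify over points, closed sets, open sets,
subcontinua, and finite (that is, closed discrete) sets.
The idea of using connected sets to code relations in lattices of closed sets
is old, see~\cite{HJRT}.
Here the coding continua will be the ones that accumulate on a given
subcontinuum.

\subsection{Coding along a subcontinuum}

\begin{lemma}\label{lem.cantor}
Let $U$ and $V$ be non-empty open sets.
There are a closed set~$G$ and a continuous $g:G\to2^\omega$ such that every
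fibre of~$g$ contains a continuum that meets $\cl U$ and~$\cl V$.
\end{lemma}

\begin{proof}
After shrinking $U$ and $V$ we may assume that their closures are disjoint.
Let $q$ be the quotient map of $X\setminus V$ onto its space of components,
which is compact Hausdorff and zero-dimensional, and let $B=q[\cl U]$.
If $b$ were isolated in~$B$ then $q^{-1}(b)\cap\cl U$ would be non-empty and
open in~$\cl U$.
The proper subcontinuum $q^{-1}(b)$ would then have interior, contrary
to~(C3).
So $B$ has no isolated points and there is a continuous surjection
$r:B\to2^\omega$.
Let $G=q^{-1}[B]$ and $g=r\circ q$.
Each $q^{-1}(b)$ with $b\in B$ meets $\cl U$, and it meets $\cl V$ by~(C2).
\end{proof}

For closed sets $G$ and~$S$ we write $x\prec_{G,S}y$ if for all neighbourhoods
$O_x$ of~$x$ and $O_y$ of~$y$ some subcontinuum of~$G$ meets both $O_x\cap S$
and $O_y\setminus S$.
This relation is first-order.

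\begin{lemma}\label{lem.local}
Let $N_0,\dots,N_n$ be pairwise disjoint closed sets and let $U$ and~$V$ be
non-empty open sets.
There are a continuum~$Y$ that meets $\cl U$ and $\cl V$, and closed sets $G$
and~$S$, such that for $x\in Y\cap\Int N_i$ and $y\in Y\cap\Int N_j$ we have
$x\prec_{G,S}y$ iff $i<j$.
\end{lemma}

\begin{proof}
Take $G$ and $g$ from Lemma~\ref{lem.cantor}.
Let $\calK_{-1}$ be the compact space of subcontinua of~$G$ that meet $\cl U$
and~$\cl V$.
On a subcontinuum~$T$ of~$G$ the map~$g$ has a constant value~$\hat g(T)$, and
$\hat g$ maps $\calK_{-1}$ continuously onto~$2^\omega$.

Choose non-empty closed sets
$2^\omega=D_0\supseteq D_1\supseteq\dots\supseteq D_n$, each nowhere dense in
its predecessor, and put $D_{n+1}=\emptyset$.
For $0\le k\le n$ let
\[
\calK_k=\cl\{T\in\calK_{k-1}:\hat g(T)\in D_k\setminus D_{k+1}\}.
\]
By induction and compactness $\hat g[\calK_k]=D_k$.
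Choose $Y\in\calK_n$ and let
\[
S=\bigcup_{k\le n}\bigl(N_k\cap g^{-1}[D_k]\bigr).
\]
For a continuum $T\subseteq G$, the set $T\cap N_k$ lies in~$S$ if
$\hat g(T)\in D_k$, and it misses~$S$ otherwise.

Given $x$ and $y$, it suffices to consider open neighbourhoods
$O_x\subseteq N_i$ and $O_y\subseteq N_j$.
Let $i<j$.
Since $Y\in\calK_i$ and $Y$ meets both neighbourhoods, some $T$ with
$\hat g(T)\in D_i\setminus D_{i+1}$ meets both.
This $T$ meets $O_x\cap S$ and $O_y\setminus S$.
Now let $i\ge j$.
If $T$ meets $O_x\cap S$ then $\hat g(T)\in D_i\subseteq D_j$, and so
$T\cap O_y\subseteq S$.
\end{proof}

\subsection{Coding on the whole continuum}

To pass from $Y$ to~$X$ we record a real-valued function modulo~$1$.
This takes only two closed sets, and they suffice to check that a local code is
correct.

\begin{theorem}\label{thm.code}
There is a formula $\lambda(x,y,H,E)$ with the following property.
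For all pairwise disjoint closed sets $A_0,\dots,A_n$ in~$X$ there are closed
sets $H$ and~$E$ such that, for $x\in A_i$ and $y\in A_j$, the formula
$\lambda(x,y,H,E)$ holds in~$2^X$ iff $i<j$.
\end{theorem}

\begin{proof}
Call a triple $(Y,G,S)$ of closed sets \emph{admissible} for $(H,E)$ if $Y$ is
a continuum and the following first-order conditions hold.
\begin{enumerate}
\item[(a)] On $Y\cap H$ the relation $\prec_{G,S}$ is irreflexive and
transitive, and incomparability is an equivalence relation whose classes are
open in $Y\cap H$. (So the classes are linearly ordered.)
\item[(b)] For each class~$K$ there is a closed $Q\subseteq Y$ such that
$Q\cap H$ is the union of~$K$ and all later classes, $Q\setminus K$ is open
in~$Y$, and $Q$ and~$E$ agree on some neighbourhood of~$K$ in~$Y$.
\end{enumerate}
Let $\lambda(x,y,H,E)$ say: for all neighbourhoods $O_x$ of~$x$ and $O_y$
of~$y$ there are an admissible triple $(Y,G,S)$ and points
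$x'\in O_x\cap Y\cap H$ and $y'\in O_y\cap Y\cap H$ with $x'\prec_{G,S}y'$.

Given the~$A_k$, take a continuous $h:X\to[0,n]$ that equals~$k$ on a
neighbourhood of~$A_k$ for each~$k$. Put
\[
H=h^{-1}[\Z]\quad\text{and}\quad E=h^{-1}\bigl[\Z+[0,\tfrac12]\bigr].
\]

We claim that for an admissible triple and $x',y'\in Y\cap H$ we have
$x'\prec_{G,S}y'$ iff $h(x')<h(y')$.
By compactness there are finitely many classes, say $K_1,\dots,K_r$ in
increasing order.
Let $\chi_l$ be the characteristic function of the set that (b) provides
for~$K_l$.
It is locally constant at the points of $Y\setminus K_l$.
Near a point $z\in K_l$ it agrees with the characteristic function of~$E$,
hence with $\lfloor h\rfloor-h(z)+1$.
Moreover $\lfloor h\rfloor$ is locally constant outside~$H$.
Therefore $\lfloor h\rfloor-\sum_l\chi_l$ is locally constant on~$Y$, so it has
a constant value~$c$.
On~$K_l$ the sum equals~$l$, so $h=l+c$ there.
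This proves the claim.

Let $x\in A_i$ and $y\in A_j$.
We need only consider neighbourhoods on which $h$ equals $i$ and~$j$
respectively.
By the claim, $\lambda(x,y,H,E)$ implies $i<j$.
For the converse apply Lemma~\ref{lem.local} to the sets
$N_k=h^{-1}[k-\frac13,k+\frac13]$ and to non-empty open sets with
$\cl U\subseteq O_x$ and $\cl V\subseteq O_y$.
The resulting triple is admissible: its classes are the non-empty sets
$Y\cap h^{-1}(k)$, and $Q=Y\cap h^{-1}[k,\infty)$ satisfies~(b).
As $Y$ meets $O_x$ and~$O_y$, we get the required $x'$ and~$y'$ when $i<j$.
\end{proof}

A \emph{disjoint family} will mean a finite family of pairwise disjoint
non-empty closed sets.
Call a triple $(A,H,E)$ of closed sets a \emph{code} if
`neither $\lambda(x,y,H,E)$ nor $\lambda(y,x,H,E)$' is an equivalence relation
on~$A$ whose classes are open in~$A$.
By compactness these classes form a disjoint family, and by the theorem every
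disjoint family has a code.
Being a code and being a member of the coded family are first-order.
So \emph{formulas can quantify over disjoint families}.
They can also quantify over subfamilies, which are specified by finite sets of
points.

\emph{Formulas can also quantify over finite relations} $R\subseteq X\times X$.
Indeed, let $R\subseteq W\times W$ with $W$ finite, and pick distinct points
$u_{ab}\notin W$ for $(a,b)\in R$.
Form the disjoint families
\[
\bigl\{\{a\}\cup\{u_{ab}:(a,b)\in R\}:a\in W\bigr\}
\quad\text{and}\quad
\bigl\{\{b\}\cup\{u_{ab}:(a,b)\in R\}:b\in W\bigr\}.
\]
For $a,b\in W$ we have $(a,b)\in R$ iff some $u\notin W$ shares a member of the
first family with~$a$ and a member of the second with~$b$.
Conversely, this recipe produces a finite relation from any finite~$W$ and any
two codes.

\subsection{Defining certificates}

\begin{proposition}\label{prop.def}
Let $P$ be chainability, tree-likeness, surjective span zero or surjective
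semispan zero, and let $m\ge1$.
There is a formula~$\sigma^P_m$ that holds of $m$ codes iff the
union~$\calF$ of the $m$ coded families has a certificate for~$P$.
\end{proposition}

\begin{proof}
Trees are bipartite, so for the first two properties a certificate consists of
two disjoint families that together cover~$X$.
Their graph is connected because $X$ is.
It is a tree iff every non-empty set of vertices contains a vertex with at most
one neighbour in that set.
It is a path iff in addition no vertex has three neighbours.
These conditions are first-order, and so is the requirement that no member
meets two disjoint members of~$\calF$.

For surjective (semi)span we adapt the partition argument of
\cite[Section~3.2]{BHHS}.
We claim that $\calF$ has a certificate iff
\begin{enumerate}
\item[$(*)$] the members of~$\calF$ can be partitioned into finitely many
non-empty closed pieces so that the following holds: among the rectangles
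$C\times C'$, with $C$ and~$C'$ pieces of disjoint members of~$\calF$, no
family with a connected graph has a union that satisfies the projection
condition.
\end{enumerate}
We use Lemma~\ref{lem.cert}(1).
If a continuum $Z\subseteq D(\calF)$ satisfies the condition then, for any
partitions, the rectangles that meet~$Z$ violate~$(*)$.

Suppose there is no such~$Z$.
Then every component of~$D(\calF)$ misses a set $X\times\{x\}$ or, in the case
of surjective span, possibly a set $\{x\}\times X$ instead.
By (C1) and compactness $D(\calF)$ has a finite clopen partition none of whose
members satisfies the projection condition.
A clopen subset of a product of two compact spaces is a finite union of clopen
rectangles.
So we can partition the members of~$\calF$ in such a way that each rectangle
$C\times C'$ lies in one member of the partition of~$D(\calF)$.
A family with a connected graph then lies in a single member, and $(*)$ holds.

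The pieces again form $m$ disjoint families, and a set of rectangles is
specified by $m^2$ finite relations between points.
Connectedness of its graph is expressed by quantifying over its subsets.
So $(*)$ is first-order.
\end{proof}

\section{Reduction to indecomposable subcontinua}\label{sec.red}

We call a continuum \emph{unbranched} if
\begin{enumerate}
\item[(U1)] the intersection of any two subcontinua is connected (or empty),
and
\item[(U2)] among any three subcontinua with a common point, one lies in the
union of the other two.
\end{enumerate}
These are hereditary unicoherence and a form of atriodicity.
Both are first-order statements about~$2^X$.

\begin{lemma}\label{lem.unbranched}
Continua of span zero, and so chainable continua, are unbranched.
\end{lemma}

\begin{proof}
Suppose $A$ and $B$ are subcontinua and $A\cap B$ is the union of two disjoint
non-empty closed sets.
Take disjoint closed neighbourhoods of these in $A\cup B$, and in each a
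component that meets $A\cap B$; call the components $P$ and~$Q$.
By (C2), applied in~$A$ and in~$B$, each of $P$ and~$Q$ meets both
$A\setminus B$ and $B\setminus A$.
Pick $a\in P\setminus B$ and $b\in P\setminus A$.
The continuum $(P\times Q)\cup(\{a\}\times B)\cup(\{b\}\times A)$ shows that
the semispan is not zero.

Suppose $A_0,A_1,A_2$ violate (U2).
Let $B_i$ be the union of the two continua other than~$A_i$, and pick
$a_i\in A_i\setminus B_i$.
Then $\bigcup_i\bigl((\{a_i\}\times B_i)\cup(B_i\times\{a_i\})\bigr)$ is a
symmetric continuum that misses the diagonal.
\end{proof}

\subsection{Ends}

A subcontinuum~$K$ of a continuum~$A$ is an \emph{end} of~$A$ if the
subcontinua of~$A$ that contain~$K$ are linearly ordered by inclusion.
These are the terminal subcontinua of Fugate~\cite{Fugate};
see also Gordh~\cite{Gordh}.
An \emph{exit} from an end $K\neq A$ is a subcontinuum of~$A$ that meets both
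$K$ and $A\setminus K$.
The \emph{gate} of~$K$ in~$A$ is the intersection of~$K$ with all exits.

\begin{lemma}\label{lem.ends}
The following hold for subcontinua of an unbranched continuum.
\begin{enumerate}
\item If $K\neq A$ is an end of~$A$ then $A\setminus K$ is connected, the gate
is a continuum, and the intersection of two exits is an exit.
\item Let $A$ and $B$ be incomparable, with $C=A\cap B\neq\emptyset$.
Then $C$ is an end of~$A$ and of~$B$, and $B$ is an end of $A\cup B$.
Every subcontinuum of $A\cup B$ that meets $A\setminus B$ and $B\setminus A$
contains~$C$. The gate of~$C$ in~$A$ is an end of~$B$.
\item Every end of~$A$ contains an indecomposable end of~$A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A partition of $A\setminus K$ into non-empty open sets $U$ and~$V$ would
give incomparable continua $K\cup U$ and $K\cup V$.
If $D$ and $D'$ are exits then $K\cup D$ and $K\cup D'$ are comparable, so $D$
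and~$D'$ meet outside~$K$.
Three pairwise intersecting continua $P,Q,R$ have a common point, because
$P\cap(Q\cup R)$ is connected.
By induction and compactness any family of pairwise intersecting continua has a
continuum as its intersection.
The remaining assertions follow.

(2) If $C\subseteq K_1,K_2\subseteq A$ then (U2), applied to $K_1,K_2,B$,
shows that $K_1$ and~$K_2$ are comparable.
So $C$ is an end of~$A$, and likewise of~$B$.
A continuum~$K$ with $B\subseteq K\subseteq A\cup B$ equals $B\cup(K\cap A)$,
so $B$ is an end of $A\cup B$.
If a continuum $P\subseteq A\cup B$ meets both differences then it meets~$C$,
and (U2) applied to $P\cap A$, $P\cap B$ and~$C$ gives $C\subseteq P$.

Suppose that subcontinua $P_1$ and $P_2$ of~$B$ contain the gate, and that
$p_1\in P_1\setminus P_2$ and $p_2\in P_2\setminus P_1$.
Each $p_i$ lies either outside~$A$, or in~$C$ but outside the gate.
So some exit misses it, and by~(1) a single exit~$D$ misses both points.
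Then $P_1,P_2,D$ violate~(U2).

(3) The intersection of a decreasing family of ends~$K_\alpha$ is an end.
For if it were contained in incomparable continua $P_1$ and~$P_2$, then
$P_1\cup K_\alpha$ and $P_2\cup K_\alpha$ would be incomparable for
some~$\alpha$.
So the given end contains a minimal end~$Q$.

Suppose $Q$ is the union of proper subcontinua $Q_1$ and~$Q_2$.
Each $Q_i$ is an end of~$Q$ but not of~$A$.
Hence some subcontinuum $P_i\supseteq Q_i$ of~$A$ is incomparable with~$Q$.
Then $D=P_1\cap P_2$ is an exit from~$Q$ that contains $Q_1\cap Q_2$.
We cannot have $Q_1\subseteq Q_2\cup D$, as that gives $Q\subseteq P_2$.
Similarly $Q_2\not\subseteq Q_1\cup D$.
So $Q_1,Q_2,D$ violate~(U2).
\end{proof}

\subsection{Chainability}

Let $\calU$ be an open cover of a continuum and $A$ a closed subset.
A \emph{$\calU$-chain} on~$A$ is a finite sequence of closed, possibly empty,
sets (links) with union~$A$, each contained in a member of~$\calU$, such that
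non-consecutive links are disjoint.
It \emph{starts at} $e\in A$ if $e$ lies in the first link only.
A continuum is chainable iff it has a $\calU$-chain for every~$\calU$.
We make three observations.
\begin{itemize}
\item By (C5) a $\calU$-chain on~$A$ swells to one on a closed neighbourhood
of~$A$. If it starts at~$e$ then this can be preserved.
\item Chains on $A$ and~$A'$ can be concatenated if $A\cap A'$ meets only the
last link of the first chain and only the first link of the second.
\item A $\calU$-chain yields a \emph{$\calU$-map} $f:A\to\R$, that is, a
continuous map each of whose fibres lies in a member of~$\calU$: take
$f=\sum_jj\varphi_j$ for a partition of unity subordinate to an open swelling.
By compactness the preimages of sufficiently short intervals under a
$\calU$-map lie in members of~$\calU$. Hence all maps close to it are
$\calU$-maps.
\end{itemize}

The next lemma is a version, for a single map, of Bing's folding argument for
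end points~\cite{Bing2}.

\begin{lemma}\label{lem.fold}
Let $A$ be a continuum, $e\in A$ and $f:A\to\R$ a $\calU$-map.
Suppose that the images under~$f$ of the subcontinua containing~$e$ are
linearly ordered by inclusion.
Then $A$ has a $\calU$-chain that starts at~$e$.
\end{lemma}

\begin{proof}
Assume $f(e)=0$.
Put $A_t=\{f\le t\}$ if $t>0$ and $A_t=\{f\ge t\}$ if $t<0$, and let $K_t$ be
the component of~$e$ in~$A_t$.
The functions $t\mapsto\min f[K_t]$ for $t>0$ and $t\mapsto\max f[K_t]$ for
$t<0$ are monotone, so they have only countably many discontinuities.
After multiplying $f$ by a suitable large constant we may assume that they are
continuous at the non-zero integers, and that preimages of intervals of
length~$3$ lie in members of~$\calU$.

A \emph{$t$-piece} is a clopen subset of~$A_t$ that contains~$e$.
By (C1) the $t$-pieces form a neighbourhood base at~$K_t$ in~$A_t$.
Call a non-zero integer~$t$ \emph{good} if some $t$-piece~$H$ has a
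$\calU$-chain that starts at~$e$ and in which $H\cap f^{-1}(t)$ meets no link
but the last.
All smaller $t$-pieces then have such a chain too.
For large~$t$ the only $t$-piece is~$A$, so it suffices to show that every
non-zero integer is good.

Let $t>0$ be an integer and $a=\min f[K_t]$.
For an integer $s\le0$ consider the intervals
\begin{equation}\label{eq.intervals}
[s-2,s+\tfrac12],\ [s+\tfrac12,s+\tfrac32],\ \dots,\ [t-\tfrac12,t+\tfrac12].
\end{equation}
If $a>-2$, take a $t$-piece on which $f>-2$.
The preimages in it of these intervals, with $s=0$, show that $t$ is good.

If $a\le-2$, let $s$ be the negative integer with $s-1\le a<s$.
By continuity there is $t'\in(0,t)$ with $\min f[K_{t'}]<s$.
Then $f[K_s]$ does not contain $f[K_{t'}]$, so it is contained in it.
Thus $f<t$ on~$K_s$, and $K_s\subseteq K_t$.

Suppose that $s$ is good.
Take a $t$-piece~$H$ on which $f>s-2$.
Inside the open neighbourhood $H\cap\{f<t\}$ of~$K_s$ take an $s$-piece~$H'$
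with a chain as in the definition of goodness.
The set $H''=H\setminus(H'\cap\{f>s\})$ is closed, it does not contain~$e$, and
$H'\cap H''=H'\cap f^{-1}(s)$.
Follow the chain on~$H'$ by the preimages in~$H''$ of the
intervals~\eqref{eq.intervals}.
This shows that $t$ is good.

The case $t<0$ is symmetric.
So if $t$ is not good then there is an~$s$ of the opposite sign that is not
good, with $s\in f[K_t]$ and $t\notin f[K_s]$.
Applying this again, to~$s$, gives an integer in~$f[K_s]$ that has the sign
of~$t$ and is not good.
Its absolute value is less than~$|t|$.
This descent cannot go on forever, so all non-zero integers are good.
\end{proof}

\begin{lemma}\label{lem.start}
Let $A_1$ and $A_2$ be subcontinua, possibly equal, of an unbranched continuum,
and suppose both have $\calU$-chains.
Let $Q$ be a chainable indecomposable end of both.
Then there is $e\in Q$ such that both have $\calU$-chains that start at~$e$.
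\end{lemma}

\begin{proof}
Take $\calU$-maps $f_i:A_i\to\R$.
If $Q$ is a point then Lemma~\ref{lem.fold} applies at once.

Otherwise take a fine open chain on~$Q$ with a subordinate partition of unity
$\langle\varphi_j\rangle$ and a point $x_j$ in the $j$th link.
Then $f_i$ is close on~$Q$ to $\sum_jf_i(x_j)\varphi_j$, which is a piecewise
linear function of $\sum_jj\varphi_j$.
Truncate the latter map slightly at both ends and rescale it.
We obtain $k:Q\to[0,1]$ and continuous $p_i:[0,1]\to\R$ such that $p_i\circ k$
is as close to~$f_i$ on~$Q$ as we wish, and such that $k^{-1}(0)$ and
$k^{-1}(1)$ have non-empty interiors $W_0$ and~$W_1$ in~$Q$.
By Tietze's theorem we may perturb the $\calU$-maps~$f_i$ so that
$f_i=p_i\circ k$ on~$Q$.

If $Q\neq A_i$, pick $z_i$ in the gate of~$Q$ in~$A_i$.
By (C3) there is a point $e\in W_0$ whose component in $Q\setminus W_1$
contains no~$z_i$.
Let $P$ be a subcontinuum of~$A_i$ that contains~$e$.
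If $P\subseteq Q$ then $f_i[P]=p_i\bigl[[0,t]\bigr]\subseteq f_i[Q]$ for
some~$t$.
If not, then the continuum $P\cap Q$ contains $e$ and~$z_i$, so it meets~$W_1$
and $k[P\cap Q]=[0,1]$.
In that case $f_i[P]=f_i[P\cup Q]$.
Since $Q$ is an end, the sets $f_i[P]$ are linearly ordered, and
Lemma~\ref{lem.fold} applies.
\end{proof}

\begin{proposition}\label{prop.chain}
An unbranched continuum is chainable if all its indecomposable subcontinua are.
\end{proposition}

\begin{proof}
Suppose it has no $\calU$-chain.
Since chains swell to neighbourhoods, Zorn's lemma gives a minimal
subcontinuum~$X$ without a $\calU$-chain.
We work inside~$X$ and obtain a contradiction by constructing one.

By hypothesis $X$ is the union of proper subcontinua $A$ and~$B$.
For a continuum~$K$ with $B\subseteq K\subsetneq X$ put
$K^c=\cl(X\setminus K)$.
By Lemma~\ref{lem.ends} these continua~$K$ are linearly ordered, they are ends
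of~$X$, and each $K^c$ is a continuum.
Replacing $A$ by~$B^c$ we may assume $A=B^c$.

\smallskip
\emph{Case 1: $A$ is indecomposable.}
Then $A$ is chainable.
Let $C=A\cap B$.
By Lemmas~\ref{lem.ends} and~\ref{lem.start}, $B$ has a $\calU$-chain that
starts at a point~$e$ of the gate of~$C$ in~$A$.
Swell it to a chain on a closed neighbourhood~$N$ of~$B$ such that an open
neighbourhood~$W$ of~$e$ meets the first link only.
Take a continuum~$K$ with $C\subsetneq K\subseteq A\cap\Int N$.
As $\cl(K\setminus C)$ is an exit from~$C$, it contains~$e$.
So there is $x\in W\cap K\setminus C$.

Let $\calV$ be an open refinement of~$\calU$ such that members that meet~$K$
lie in~$N$ and members that contain~$x$ lie in $W\setminus B$.
By the same two lemmas $A$ has a $\calV$-chain $C_0,\dots,C_n$ that starts at a
point of~$C$.
Choose $j$ with $x\in C_j$.
The continuum~$K$ meets $C_0$ and~$C_j$, hence all links between them, so
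$X_0=B\cup C_0\cup\dots\cup C_j$ lies in~$N$.
The continuum~$C$ meets $C_0$ and misses~$C_j$, so it misses
$X_1=C_{j+1}\cup\dots\cup C_n$.
Therefore $X_0\cap X_1\subseteq C_j\subseteq W$.
Restrict the chain on~$N$ to~$X_0$, reverse it, and follow it by
$C_{j+1},\dots,C_n$.
This is a $\calU$-chain on~$X$.

\smallskip
\emph{Case 2: $A$ is decomposable.}
We first write $X$ as the union of proper subcontinua $A'$ and~$B'$ that have a
common indecomposable end~$Q$.

For continua $B\subseteq K'\subseteq K\subsetneq X$ we have
\begin{equation}\label{eq.c}
K^c\cap K'\neq\emptyset\quad\Longrightarrow\quad K^c=(K')^c .
\end{equation}
Indeed, the continuum $K'\cup K^c$ contains~$B$ and is not contained in~$K$.
So it contains~$K$ and equals~$X$.

Let $\calK$ be the family of those~$K$ for which $K^c\cap B=\emptyset$.
Write $A$ as the union of proper subcontinua $A_1$ and~$A_2$, where $A_2$
meets~$B$.
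Then $B\cup A_2\neq X$ and $(B\cup A_2)^c\subseteq A_1\neq B^c$, so
$B\cup A_2\in\calK$ by~\eqref{eq.c}.
Let $K_0$ be the continuum $\bigcap\calK$.

Suppose $K_0\in\calK$.
The continuum $A\cap K_0$ meets both $B$ and~$K_0^c$; let $Q$ be a minimal
subcontinuum of it that does so.
Put $A'=K_0^c\cup Q\subseteq A$ and $B'=B\cup Q\subseteq K_0$.
Their union contains~$B$ and is not contained in~$K_0$, so it is~$X$.
Their intersection is~$Q$, which is therefore an end of both.
If $Q$ were the union of proper subcontinua $Q_1$ and~$Q_2$, then by minimality
we could assume that $Q_1$ meets~$B$ but not~$K_0^c$, and that $Q_2$
misses~$B$.
Then $(B\cup Q_1)^c\subseteq Q_2\cup K_0^c$ misses~$B$, so
$B\cup Q_1\in\calK$ and $K_0\subseteq B\cup Q_1$.
This is impossible because $K_0$ meets~$K_0^c$.
So $Q$ is indecomposable.

Suppose $K_0\notin\calK$, so that $K_0^c=A$ by~\eqref{eq.c}.
Put $A'=A$, $B'=K_0$ and $C=A\cap K_0$.
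Let $D$ be an exit from~$C$ in~$A$.
Then $K_0\cup D$ properly contains~$K_0$, so it contains some $K\in\calK$.
Hence $A=K_0^c\subseteq D\cup K^c$.
By~\eqref{eq.c} the set $K^c$ misses~$K_0$, and so $C\subseteq D$.
Now let $Q\subseteq C$ be an indecomposable end of~$B'$.
Every subcontinuum of~$A$ that contains~$Q$ either lies in~$C$ or contains~$C$.
So $Q$ is an end of~$A'$ as well.

In either event Lemma~\ref{lem.start} gives $\calU$-chains on $A'$ and~$B'$
that start at the same point $e\in Q$.
Swell them to chains on closed neighbourhoods $N_1$ of~$A'$ and $N_2$ of~$B'$
that still start at~$e$.
Take an open $W\ni e$ whose closure lies in $N_1\cap N_2$ and meets the two
first links only.
By Lemma~\ref{lem.ends}(2) a continuum that meets both $X\setminus\Int N_1$ and
$X\setminus\Int N_2$ contains~$e$.
So by (C1) we can write $X\setminus W$ as a disjoint union of closed sets
$H_1\subseteq N_1$ and $H_2\subseteq N_2$.
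Restrict the two chains to $H_1\cup\cl W$ and $H_2\cup\cl W$, reverse the first
and concatenate.
This is a $\calU$-chain on~$X$.
\end{proof}

\subsection{Span}

\begin{proposition}\label{prop.span}
An unbranched continuum of non-zero span has an indecomposable subcontinuum of
non-zero surjective semispan.
\end{proposition}

\begin{proof}
By Zorn's lemma there is a continuum~$Z$ in the square that is minimal among
those that miss the diagonal and have comparable projections.
We may assume $\pi_1[Z]\subseteq\pi_2[Z]=Y$.
It suffices to show that $Y$ is indecomposable.

Suppose $Y$ is the union of proper subcontinua $A$ and~$B$.
Put $C=A\cap B$, $A^\circ=A\setminus B$ and $B^\circ=B\setminus A$.
Call a subcontinuum of~$Y$ \emph{long} if it meets both $A^\circ$
and~$B^\circ$; it then contains~$C$.
Take a continuous surjection $\varphi:Y\to[-1,1]$ with $\varphi\le0$ on~$A$ and
$\varphi\ge0$ on~$B$.
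For a subcontinuum~$T$ of~$Z$ write $T_i=\pi_i[T]$ and
\[
\nu(T)=\max_{i=1,2}\ \min\bigl\{-\min\varphi[T_i],\ \max\varphi[T_i]\bigr\}.
\]
The function~$\nu$ is continuous and monotone, it is at most~$0$ on singletons,
and $\nu(Z)=1$.
Let $\calW=\nu^{-1}(\frac12)$.
For $T\in\calW$ at least one of $T_1$ and~$T_2$ is long, and they are
incomparable because $T\neq Z$.

We show that $\calW$ is connected.
For $z\in Z$ let $\calW_z=\{T\in\calW:z\in T\}$.
An order arc from $\{z\}$ to~$Z$ shows that $\calW_z\neq\emptyset$.
Given $T,T'\in\calW_z$, take order arcs $I$ and~$I'$ from~$\{z\}$ to $T$
and~$T'$.
The compact set $\{(S,S')\in I\times I':\nu(S\cup S')=\frac12\}$ projects
onto~$I$ and its fibres are intervals of~$I'$, so it is connected.
Its image under $(S,S')\mapsto S\cup S'$ is a connected subset of~$\calW_z$
that contains $T$ and~$T'$.
Thus each $\calW_z$ is connected.
The compact set $\{(z,T):z\in T\in\calW\}$ projects onto~$Z$ with these fibres.
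Hence it is connected, and so is~$\calW$.

Let $\calW^+$ consist of the $T\in\calW$ for which
\begin{itemize}
\item $T_2$ is long and $T_1\setminus T_2$ meets~$A^\circ$, or
\item $T_1$ is long and $T_2\setminus T_1$ meets~$B^\circ$.
\end{itemize}
Define $\calW^-$ in the same way with $A$ and~$B$ interchanged.
These sets are open in~$\calW$, and they cover it since long continua
contain~$C$.
They are also disjoint.
For if $T$ lies in both then $T_1$ and~$T_2$ are both long.
By Lemma~\ref{lem.ends}(2) their traces on~$A$ are comparable, and so are their
traces on~$B$.
As $T_1$ and~$T_2$ are incomparable these two inclusions go in opposite
directions, which excludes $T$ from one of $\calW^+$ and~$\calW^-$.
By connectedness and symmetry we may assume $\calW=\calW^+$ and
$\calW^-=\emptyset$.

It follows that $T_2$ is long whenever $T\in\calW$ and $T_2$ meets~$A^\circ$.
The sets $T_2\cap A$ for such~$T$ are therefore linearly ordered, and they
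cover~$A^\circ$ because $\pi_2[Z]=Y$.
So the closed sets $\{T\in\calW:a\in T_2\}$, for $a\in A^\circ$, have the
finite intersection property.
Take $T$ in all of them.
Then $T_2$ is long and contains~$A$, so the non-empty set $T_1\setminus T_2$
lies in~$B^\circ$.
Thus $T\in\calW^-$, a contradiction.
\end{proof}

\subsection{Tree-likeness}

\begin{proposition}\label{prop.tree}
A continuum~$X$ is tree-like iff it satisfies \textup{(U1)} and all its
indecomposable subcontinua are tree-like.
\end{proposition}

\begin{proof}
A map from a tree-like continuum to a finite connected graph factors, up to
homotopy, through the nerve of a fine cover, which can be taken to be a tree.
So it lifts to the universal cover of the graph.

Suppose $A$ and $B$ are subcontinua with $A\cap B$ disconnected.
Take a continuous $u:A\cup B\to[0,1]$ with $u[A\cap B]=\{0,1\}$.
The map to the circle given by $e^{\pi iu}$ on~$A$ and $e^{-\pi iu}$ on~$B$ does
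not lift.
So the conditions are necessary.

Now assume they hold, and let $f$ map a closed subset of~$X$ to a finite
connected graph.
A lift over a closed set extends to a neighbourhood.
So if $f$ does not lift then there is a minimal closed set~$Y$ over which it
does not lift, and $Y$ is connected.
If $Y$ were the union of two proper subcontinua then lifts over these could be
made to agree at one point, and so by (U1) on the whole intersection.
Hence $Y$ is indecomposable, so it is tree-like, a contradiction.

Thus all such maps lift.
In particular every map from a closed subset to the circle extends over~$X$, so
$\dim X\le1$.
For every open cover~$\calU$ there is therefore a map from~$X$ to a finite
connected graph whose fibres lie in members of~$\calU$.
Its lift has the same property and maps $X$ onto a finite tree.
Pull back a sufficiently fine open cover of that tree whose graph is a tree.
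\end{proof}

\section{Reflections}\label{sec.refl}

For a subcontinuum~$Y$ of~$X$ the lattice~$2^Y$ is the ideal below~$Y$
in~$2^X$.
So the formulas of Section~\ref{sec.def} can be relativized to~$Y$.

\begin{proof}[Proof of Theorem~\ref{thm.A}]
By Lemmas~\ref{lem.cert} and~\ref{lem.transfer} all the properties pass from
$X$ to~$wL$.

Let $P$ be chainability, span zero or tree-likeness, and suppose $X$ lacks~$P$.
If $X$ violates (U1), or if it violates (U2) and $P$ is not tree-likeness, then
by elementarity the violation is witnessed by continua in~$L$.
The corresponding continua in~$wL$ violate the same condition.
So $wL$ lacks~$P$, by Lemma~\ref{lem.unbranched} or
Proposition~\ref{prop.tree}.

Otherwise let $P'$ be surjective semispan zero if $P$ is span zero, and let
$P'=P$ in the other two cases.
By Proposition~\ref{prop.chain}, \ref{prop.span} or~\ref{prop.tree} some
indecomposable subcontinuum lacks~$P'$.
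By Lemma~\ref{lem.cert} there is an~$m$ for which the following condition on
$Y,F_1,\dots,F_m$ can be satisfied:
\begin{quote}
$Y$ is a non-degenerate indecomposable continuum, the $F_i$ are non-empty
closed subsets of~$Y$, and $\{F_1,\dots,F_m\}$ has no certificate for~$P'$
in~$Y$.
\end{quote}
Each $\{F_i\}$ is a disjoint family, so this condition is first-order by
Proposition~\ref{prop.def}.
It is therefore satisfied by members $Y,F_1,\dots,F_m$ of~$L$.
By Lemma~\ref{lem.transfer} the subcontinuum~$\bar Y$ of~$wL$ lacks~$P'$, and
so $wL$ lacks~$P$.
The statement about semispan follows as explained in
Subsection~\ref{sub.span}.

Finally, if $X$ is indecomposable and has non-zero surjective (semi)span then
the last argument applies to that kind of span with $Y=X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.B}]
By Hemmingsen's theorem~\cite{Hem}, $\dim X\le1$ iff every open cover of~$X$ by
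three sets has an open shrinking with empty intersection.
This is first-order.
With $P$ and~$P'$ as above, our sentence says that
\begin{enumerate}
\item $X$ is a continuum and $\dim X\le1$;
\item $X$ satisfies (U1) and, unless $P$ is tree-likeness, (U2); and
\item in every non-degenerate indecomposable subcontinuum every two codes
satisfy~$\sigma_2^{P'}$.
\end{enumerate}

Suppose $X$ is a continuum with property~$P$.
Only the bound on the dimension, for span zero, needs an argument.
Metric continua of span zero are tree-like by a theorem of Oversteegen and
Tymchatyn~\cite{OT}.
Applying Theorem~\ref{thm.A} to a countable elementary sublattice we find that
$X$ is tree-like, so $\dim X\le1$.

Conversely, suppose the sentence holds, and let $Y$ be a non-degenerate
indecomposable subcontinuum.
An open cover of~$Y$ has a finite closed refinement $\{K_i\}$ in which no three
sets meet.
Choose open neighbourhoods of the sets $K_i\cap K_j$, for $i<j$, whose closures
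are pairwise disjoint and lie in members of the cover.
The non-empty closures form one disjoint family.
The non-empty remainders of the~$K_i$, after all these neighbourhoods are
removed, form another.
So $Y$ has arbitrarily fine closed covers~$\calF'$ that are unions of two
disjoint families.
By~(3) they have certificates.
Every $D(\calF)$ is contained in some such $D(\calF')$, so $Y$ has~$P'$ by
Lemma~\ref{lem.cert}.
Now Proposition~\ref{prop.chain}, \ref{prop.span} or~\ref{prop.tree} shows that
$X$ has~$P$.
\end{proof}

\section{Remarks and Questions}\label{sec.rem}

\subsection{Lattice bases}

The full lattice~$2^X$ cannot be replaced by an arbitrary lattice base in either
theorem.
An ultracopower of $[0,1]$ by a free ultrafilter on~$\omega$ has a lattice base
into which $2^{[0,1]}$ embeds elementarily, yet it is not chainable and its
span is not zero~\cite{HS}.

The last question in~\cite{BHHS} is whether span zero is base-independent.
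Lemma~\ref{lem.cert} says that it is, for all four kinds.
Furthermore, `$\calF$ has no certificate' is a formula of set theory.
So Lemma~\ref{lem.transfer} also gives a proof of the theorem of~\cite{BHHS}
that avoids Shelah's ultrapower theorem.

\subsection{The pseudo-arc}

Bing~\cite{Bing1} showed that the pseudo-arc is the only non-degenerate
hereditarily indecomposable chainable metric continuum.
By Theorem~\ref{thm.B} one sentence about~$2^X$ therefore characterizes the
pseudo-arc among the compact metrizable spaces.
By~\cite{Hart} no set of sentences about lattice bases does this.

\subsection{Other graphs}

Theorem~\ref{thm.code} applies to every non-degenerate indecomposable
continuum, but the reductions in Section~\ref{sec.red} are specific to our three
properties.

\begin{question}
Let $\Gamma$ be a circle or a simple triod, and let $L$ be an elementary
sublattice of~$2^X$. Is $X$ $\Gamma$-like whenever $wL$ is?
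\end{question}

\begin{thebibliography}{99}

\bibitem{BBRR} T. Banakh, P. Bankston, B. Raines and W. Ruitenburg,
\emph{Chainability and Hemmingsen's theorem},
Topology Appl. 153 (2006), 2462--2468.

\bibitem{Bankston} P. Bankston,
\emph{Base-free formulas in the lattice-theoretic study of compacta},
Arch. Math. Logic 50 (2011), 531--542.

\bibitem{BHHS} D. Barto\v{s}ov\'a, K. P. Hart, L. C. Hoehn and B. van der Steeg,
\emph{Lelek's problem is not a metric problem},
Topology Appl. 158 (2011); arXiv:0810.1643.

\bibitem{Bing1} R. H. Bing,
\emph{Concerning hereditarily indecomposable continua},
Pacific J. Math. 1 (1951), 43--51.

\bibitem{Bing2} R. H. Bing, \emph{Snake-like continua},
Duke Math. J. 18 (1951), 653--663.

\bibitem{Cook} H. Cook,
\emph{Tree-likeness of dendroids and $\lambda$-dendroids},
Fund. Math. 68 (1970), 19--22.

\bibitem{CD} M. Cuervo and E. Duda, \emph{A characterization of span zero},
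Houston J. Math. 12 (1986), 177--182.

\bibitem{Davis} J. F. Davis,
\emph{The equivalence of zero span and zero semispan},
Proc. Amer. Math. Soc. 90 (1984), 133--138.

\bibitem{Duda} E. Duda, \emph{A characterization of semispan of continua},
Proc. Amer. Math. Soc. 96 (1986), 171--174.

\bibitem{Fugate} J. B. Fugate, \emph{A characterization of chainable continua},
Canad. J. Math. 21 (1969), 383--393.

\bibitem{Gordh} G. R. Gordh, Jr.,
\emph{Terminal subcontinua of hereditarily unicoherent continua},
Pacific J. Math. 47 (1973), no.~2.

\bibitem{Hart} K. P. Hart, \emph{There is no categorical metric continuum},
arXiv:math/0509099.

\bibitem{HS} K. P. Hart and B. J. van der Steeg,
\emph{Span, chainability and the continua $\mathbb{H}^*$ and $\mathbb{I}_u$},
Topology Appl. 151 (2005); arXiv:math/0308162.

\bibitem{Hem} E. Hemmingsen,
\emph{Some theorems in dimension theory for normal Hausdorff spaces},
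Duke Math. J. 13 (1946), 495--504.

\bibitem{HJRT} C. W. Henson, C. G. Jockusch, Jr., L. A. Rubel and G. Takeuti,
\emph{First order topology}, Dissertationes Math. 143 (1977).

\bibitem{Hoehn} L. C. Hoehn,
\emph{A non-chainable plane continuum with span zero},
Fund. Math. 211 (2011), 149--174.

\bibitem{L1} A. Lelek, \emph{Disjoint mappings and the span of spaces},
Fund. Math. 55 (1964), 199--214.

\bibitem{L2} A. Lelek, \emph{Some problems concerning curves},
Colloq. Math. 23 (1971), 93--98.

\bibitem{OT} L. G. Oversteegen and E. D. Tymchatyn,
\emph{On span and weakly chainable continua},
Fund. Math. 122 (1984), 159--174.

\end{thebibliography}

\end{document}
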